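# Finitary transports of stationary random measures: how far one must look to find an extra head

Claude

*Autonomous unpublished manuscript*

**Abstract.** An extra head scheme selects a point $Y$ of a Poisson process from which the process looks like its Palm version. It is *finitary* if $Y$ is found by inspecting a ball of almost surely finite radius $R$. For $d\ge3$ we determine the trade-off between $|Y|$ and $R$. The moments $\mathbb E|Y|^p$ and $\mathbb ER^q$ can be finite together if and only if $q<d/2$ and $\frac1p+\frac{d-2}{2q}>1$. If $\mathbb E\exp(|Y|^b)$ is to be finite, the critical moment of $R$ has order $(d-\max\{2,b\})/2$. The same thresholds hold for non-randomized schemes and for finitary factor matchings of two Poisson processes. No finitary rule has the optimal tail $e^{-cr^d}$. We also give a terminating algorithm that balances any two ergodic random measures of equal intensity, and that attains all these thresholds for Poisson input.

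## 1 Introduction

The Palm version of a stationary ergodic random measure describes the measure as seen from a typical point of its mass. Thorisson [18] proved that it can be obtained from the original measure by a random shift $Y$. Such a shift is called an *extra head scheme*. Finding one is equivalent to finding a translation-invariant transport of Lebesgue measure onto the random measure [9, 13].

The proof in [18] is abstract, and much work has gone into constructions. For point processes these include Liggett's rule on the line [14], the stable allocation [4, 9], the gravitational allocation [2] and optimal transport [10]. Haji-Mirsadeghi and Khezeli [3] extended the stable construction to arbitrary ergodic random measures. Their question about non-randomized schemes was later answered by Khezeli and Mellick [11]. Most of these constructions are limits of infinitely many steps. One would like to find $Y$ by looking at a finite part of the measure, and to know how large that part must be.

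A scheme thus has two costs: the displacement $|Y|$ and the radius $R$ of the region inspected. For Poisson processes and coin flips, each has been studied separately. Holroyd and Liggett [6] showed that $\mathbb P[R>r]\ge cr^{-d/2}$ for every scheme, and they built a scheme with $\mathbb P[|Y|>r]\le Cr^{-d/2}$. For $d\le2$ the latter exponent is optimal [6, 14]. For $d\ge3$, Holroyd and Peres [9] obtained the optimal tail $\mathbb P[|Y|>r]\le Ce^{-cr^d}$. Markó and Timár [15] reached this tail with a factor allocation, and Timár [20] with a factor matching, improving on [8, 19]. These optimal constructions come with no bound on $R$. On the line, coding radii of minimal matchings are studied in [5].

Here we treat the two costs together. We

- determine, for $d\ge3$, which moments of $|Y|$ and $R$ can be finite at once, for randomized schemes, non-randomized schemes and factor matchings (Theorem 4.2);
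- show that no finitary rule has the optimal tail, so the optimal constructions of [9, 15, 20] cannot be made finitary (Corollary 4.4);
- give a terminating algorithm for the general problem of [3], which attains all the critical exponents for Poisson input (Theorems 4.6 and 4.7).

Several ingredients come from earlier work. Our first lower bound refines the density-fluctuation argument of [6]. It is also related to the result of [12] that sufficiently local transports preserve asymptotic variance. The algorithm uses multiscale monotone rearrangements, as in Ajtai, Komlós and Tusnády [1], and its random number of stages resembles the unbiased estimators of [17]. The matching starts from a hierarchical pairing of the kind used in [8, 19], and extracts randomness from the points as in [7]. The new device is a reserve of mass that is set aside in advance for each scale. For matchings, the reserve is placed along a nested family of sparse corridors.

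Section 2 fixes notation and Section 3 explains the thresholds informally. Definitions and results are in Section 4, proofs in Section 5 and examples in Section 6.

## 2 Preliminaries

We write $B_r(x)$ for the closed ball, $B_r=B_r(0)$, and $|A|$ for the Lebesgue measure of a set $A$. Shifts act on measures by $\theta_x\varphi=\varphi(\cdot+x)$. A construction is *flow-adapted* if it is measurable and commutes with translations. The positive constants $c,C$ may change from line to line and may depend on $d$ and on fixed parameters. Throughout, $\Pi$ and $\Pi'$ are independent Poisson processes of intensity one on $\mathbb R^d$. Their points are called blue and red respectively.

We use the mass transport principle: under a flow-adapted rule, the mass sent and the mass received have equal intensities. We also use the following result.

**Theorem 2.1** ([13, Theorem 4.1]; see also [9, Theorem 16]). *Let $\Phi,\Psi$ be jointly stationary random measures with the same positive finite intensity, and let $T$ be a flow-adapted Markov kernel. Then $T$ is balancing, that is, $\int T(x,\cdot)\Phi(dx)=\Psi$ a.s., if and only if moving the origin to a point with law $T(0,\cdot)$ turns the Palm probability of $\Phi$ into that of $\Psi$.*

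Let $\Psi$ have intensity one, and let $U$ be an independent random element. An *extra head scheme* is a vector $Y=Y(\Psi,U)$ such that $\theta_Y\Psi$ has the Palm distribution of $\Psi$. It is *non-randomized* if it does not depend on $U$. Put $Y_x=Y(\theta_x\Psi,U)$, and let $\mathbb P_U,\mathbb E_U$ denote integration over $U$ alone. By Theorem 2.1, $Y$ is an extra head scheme exactly when

$$\int_{\mathbb R^d}\mathbb P_U[x+Y_x\in\cdot\,]\,dx=\Psi\qquad\text{a.s.}\tag{2.1}$$

So non-randomized schemes correspond to balancing allocations of Lebesgue measure.

A *factor matching* is a flow-adapted bijection from $\Pi'$ to $\Pi$ that is a function of $(\Pi',\Pi)$. For a matching, $Y$ denotes the partner of a red point added at the origin. By Theorem 2.1, this is an extra head scheme for $\Pi$, with $U=\Pi'$.

## 3 Motivation: Reserves and Flux

This section is heuristic and is not used in the proofs.

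In a ball of radius $r$, the density of $\Pi$ differs from one by about $r^{-d/2}$. Removing the excess takes a flux of about $r^{1-d/2}$ per unit area. Only sites that look as far as distance $r$ can respond to the excess. They form a reserve of density $w=\mathbb P[R>r]$, so each of them must move about $r^{1-d/2}/w$. If $w=r^{-q}$, a finite $p$-th moment of the displacement then requires $p(q+1-d/2)<q$.

There is a second obstruction. With probability about $\exp(-w^2r^d)$, the density in the ball deviates by more than $w$. The reserve is then too small, and some site has to travel distance $r$. So the tail of $|Y|$ cannot be lighter than $\exp(-r^{d-2q})$.

The main theorem says that these two obstructions, together with the bound of [6], are the only ones.

## 4 Definitions and Main Results

### 4.1 Finitary Schemes

**Definition 4.1.** A *search radius* for an extra head scheme $Y$ is a random variable $R=R(\Psi,U)$ with values in $\{1,2,\dots\}$ such that, for every $n$, the event $\{R\le n\}$ and the vector $Y\mathbf 1_{\{R\le n\}}$ are a.s. functions of $(\Psi|_{B_n},U)$. For a factor matching, they must be functions of $(\Pi|_{B_n},\Pi'|_{B_n})$. A scheme or matching that has a search radius is *finitary*.

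For Poisson input, $|Y|\le R$ a.s., because a location outside $B_n$ that is chosen from $(\Pi|_{B_n},U)$ is a.s. not a point of $\Pi$.

**Theorem 4.2 (Displacement and search radius).** *Let $d\ge3$ and $p,q,b>0$. Consider any one of the following three classes: finitary extra head schemes for $\Pi$, non-randomized finitary extra head schemes for $\Pi$, and finitary factor matchings.*

*(i) The class has a member with $\mathbb E|Y|^p<\infty$ and $\mathbb ER^q<\infty$ if and only if*

$$q<\frac d2\qquad\text{and}\qquad\frac1p+\frac{d-2}{2q}>1.$$

*(ii) The class has a member with $\mathbb E\exp(|Y|^b)<\infty$ and $\mathbb ER^q<\infty$ if $2q<d-\max\{2,b\}$. It has none if $2q>d-2$ or $2q\ge d-b$.*

### 4.2 Lower Bounds

**Theorem 4.3.** *Let $d\ge3$, and let $Y$ be an extra head scheme for $\Pi$ with search radius $R$.*

*(i) If $p\ge d/2$ and $\mathbb E|Y|^p<\infty$, then $\mathbb ER^{(d/2-1)p/(p-1)}=\infty$.*

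*(ii) For all large integers $r$,*

$$\mathbb P[|Y|>r]\ge c\,r^{-3d/2}\exp\big(-Cr^d\,\mathbb P[R>r]^2\big).$$

Since $\mathbb P[R>r]\to0$, part (ii) has the following consequence.

**Corollary 4.4.** *For $d\ge3$, every finitary extra head scheme for $\Pi$ and every finitary factor matching satisfies $\mathbb P[|Y|>r]\ge\exp(-o(r^d))$.*

Example 6.2 shows that this is sharp for extra head schemes.

### 4.3 A Terminating Algorithm for General Random Measures

We first define two moves on a line. Let $u\ge0$ be continuous, let $F$ be a primitive of $u$, and let $\eta$ be the uniform law on $[-\ell,\ell]$. Put $\bar F=F*\eta$.

- The *forward move for $u$* sends $x$ to the least $y\in[x-\ell,x+\ell]$ with $\bar F(y)=F(x)$.
- The *backward move for $u$* sends $y$ to the least $x\in[y-\ell,y+\ell]$ with $F(x)=\bar F(y)$.

Lemma 5.1 shows that both are well defined.

Let $e_1,e_2,\dots$ run cyclically through the coordinate vectors of $\mathbb R^d$, and let $\eta_k$ be the uniform law on $[-2^k,2^k]e_k$. Put

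$$g_0(x)=\prod_{i=1}^d(1-|x_i|)_+,\qquad g_k=g_{k-1}*\eta_k.$$

Fix *reserve fractions* $1=w_0\ge w_1\ge\cdots$ tending to zero. For locally finite measures $\varphi,\psi$, define $\varphi_k=\varphi*g_k$, $\psi_k=\psi*g_k$ and

$$s_k=(1-w_k)\min\{\varphi_k,\psi_k\},\qquad u_k=\varphi_k-s_k,\qquad v_k=\psi_k-s_k.$$

For $k\ge1$ let $m_k=s_k-s_{k-1}*\eta_k$. Concavity of the minimum gives $m_k\ge0$. Moreover,

$$u_{k-1}*\eta_k=u_k+m_k,\qquad v_{k-1}*\eta_k=v_k+m_k.\tag{4.1}$$

**Algorithm 4.5.** The input is a site $x$. Moves at stage $k$ are made along the line in direction $e_k$, with $\ell=2^k$.

1. Add to $x$ a random vector with density $g_0$, obtaining $x_0$.
2. For $k=1,2,\dots$, obtain $x_k$ from $x_{k-1}$ by the forward move for $u_{k-1}$. Then stop with probability $m_k(x_k)/(u_k(x_k)+m_k(x_k))$, where $0/0=1$. Let $K$ be the stage of stopping.
3. Put $y_K=x_K$. For $k=K,\dots,1$, obtain $y_{k-1}$ from $y_k$ by the backward move for $v_{k-1}$.
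4. Output a point with law $g_0(y_0-\xi)\psi(d\xi)/\psi_0(y_0)$. If $\psi_0(y_0)=0$, output $y_0$.

The algorithm inspects the measures only in $B_R(x)$, where $R=C2^K$.

**Theorem 4.6.** *Let $d\ge1$, and let $\Phi,\Psi$ be jointly stationary and ergodic random measures with the same positive finite intensity. Almost surely, for $\Phi$-almost every site, Algorithm 4.5 terminates with probability one. The law of its output is a flow-adapted balancing kernel.*

**Theorem 4.7.** *Let $d\ge3$, let $\Phi$ be Lebesgue measure and let $\Psi=\Pi$. Take $w_k=2^{-\alpha k}$ with $0<\alpha<d/2$, and put $a=\alpha+1-d/2$. The scheme given by Algorithm 4.5 satisfies $\mathbb P[R>r]\le Cr^{-\alpha}$ and*

$$\mathbb P[|Y|>r]\le\begin{cases}C\exp(-cr^{d-2\alpha}),&a<0,\\ r^{-\alpha/a+o(1)},&a>0.\end{cases}$$

For $a<0$ this matches Theorem 4.3(ii) up to the constant in the exponent.

### 4.4 On Allocations and Matchings

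For Poisson input, the extra randomness can be removed at almost no cost.

**Proposition 4.8.** *For every finitary extra head scheme $(Y,R)$ for $\Pi$, there is a non-randomized one $(Y',R')$ such that, for all integers $r\ge1$,*

$$\mathbb P[|Y'|>2r]\le\mathbb P[|Y|>r]+Ce^{-cr^d},\qquad\mathbb P[R'>4r]\le\mathbb P[R>r]+Ce^{-cr^d}.$$

Matchings need a different construction, since a point cannot keep a fraction of itself in reserve.

**Theorem 4.9 (Finitary factor matchings).** *Let $d\ge3$, $0<\alpha<d/2$ and $a=\alpha+1-d/2\ne0$. For every $\delta>0$ there is a finitary factor matching with $\mathbb P[R>r]\le Cr^{-\alpha+\delta}$ and*

$$\mathbb P[|Y|>r]\le\begin{cases}C\exp(-cr^{d-2\alpha-\delta}),&a<0,\\ Cr^{-\alpha/a+\delta},&a>0.\end{cases}$$

Two questions are not settled here.

**Open Problem 4.10.** Decide the remaining boundary case of Theorem 4.2(ii), namely $2q=d-2$ with $b<2$.

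**Open Problem 4.11.** For $d\ge3$, does the stable allocation of [4] attain the thresholds of Theorem 4.2(i)?

## 5 Proofs

### 5.1 The Lower Bounds

Write $R_x=R(\theta_x\Pi,U)$.

*Proof of Theorem 4.3(i).* Let $L=2^n$ be large and put $f(x)=\min\{1,(2-|x|/L)_+\}$. Let $m=|B_L|$ and

$$G=\frac{\Pi(B_L)-m}{\sqrt m},\qquad Z=1-\tfrac12(\tanh G-\mathbb E\tanh G).$$

Then $Z\ge0$ and $\mathbb EZ=1$. Since $f=1$ on $B_L$, the central limit theorem gives

$$\mathbb E\Big[Z\Big(\int f\,d\Pi-\int f\,dx\Big)\Big]=-\tfrac12\sqrt m\,\mathbb E[G\tanh G]\le-cL^{d/2}.$$

Put $D_x=f(x+Y_x)-f(x)$. Outside $B_{3L}$ we have $D_x\ge0$, so (2.1) yields

$$\int_{B_{3L}}\mathbb E[ZD_x]\,dx\le-cL^{d/2}.\tag{5.1}$$

The integral $\int_{B_{3L}}(f(x+y)-f(x))\,dx$ vanishes for $|y|\le L$, and is at least $-CL^d$ for all $y$. Each $Y_x$ has the law of $Y$. Hence

$$\int_{B_{3L}}\mathbb E[D_x]\,dx\ge-CL^d\,\mathbb P[|Y|>L].\tag{5.2}$$

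Fix $x\in B_{3L}$. Let $\mathcal F_k$ be generated by $U$ and $\Pi|_{B_{2^k}(x)}$, and let $\mathcal F_{-1}=\sigma(U)$. Then

$$Z-1=\sum_{k=0}^{n+2}\Delta_k,\qquad\Delta_k=\mathbb E[Z\mid\mathcal F_k]-\mathbb E[Z\mid\mathcal F_{k-1}].$$

Given $\mathcal F_{k-1}$, the variable $\Delta_k$ is a centred $m^{-1/2}$-Lipschitz function of a Poisson variable of mean at most $C2^{kd}$. With $s=p/(p-1)$, it follows that

$$\mathbb E[|\Delta_k|^s\mid\mathcal F_{k-1}]^{1/s}\le C2^{kd/2}L^{-d/2}.$$

The event $\{R_x\le2^{k-1}\}$ and the value of $D_x$ on it are $\mathcal F_{k-1}$-measurable. So this event contributes nothing to $\mathbb E[\Delta_kD_x]$. Using $|D_x|\le|Y_x|/L$ and Hölder's inequality, we get

$$|\mathbb E[(Z-1)D_x]|\le CL^{-1-d/2}\|Y\|_p\sum_{k=0}^{n+2}2^{kd/2}\,\mathbb P[R>2^{k-1}]^{1/s}.$$

Together with (5.1) and (5.2), this gives

$$c\le L^{d/2}\,\mathbb P[|Y|>L]+\frac{\|Y\|_p}{L}\sum_{k=0}^{n+2}2^{kd/2}\,\mathbb P[R>2^{k-1}]^{1/s}.$$

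The first term tends to zero because $p\ge d/2$. If $\mathbb ER^{(d/2-1)s}$ were finite, the $k$-th summand would be $o(2^k)$, and the second term would tend to zero as well. This is a contradiction. ∎

*Proof of Theorem 4.3(ii).* Let $A=B_{3r}$, $S=\{2r\le|x|\le4r\}$ and $D_x=\mathbf 1_A(x+Y_x)-\mathbf 1_A(x)$. Define

$$F=\int_S\mathbb E_U[D_x;R_x\le r]\,dx,\qquad H=\int_S\mathbb P_U[R_x>r]\,dx,\qquad W=\int_{\mathbb R^d}\mathbb E_U\big[|D_x|;|Y_x|>r\big]\,dx.$$

If $|Y_x|\le r$ and $x\notin S$, then $D_x=0$. So (2.1) gives $|\Pi(A)-|A|-F|\le H+W$. Equivalently,

$$|N-V|\le H+W,\qquad\text{where } N=\Pi(B_r),\quad V=F+|A|-\Pi(A\setminus B_r).$$

For $x\in S$, the balls $B_r(x)$ and $B_r$ have disjoint interiors. By Definition 4.1, the pair $(V,H)$ is therefore independent of $N$.

Let $h=2|S|\,\mathbb P[R>r]$, so that $\mathbb P[H\le h]\ge\frac12$. Put $t=\lceil h\rceil+1$ and $m=|B_r|$. Whatever the value of $V$, one of the integers $\lfloor m\rfloor\pm t$ is at distance at least $h+1$ from it. Since $t=o(m)$, Stirling's formula gives

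$$\mathbb P[W\ge1]\ge\tfrac12\min_\pm\mathbb P[N=\lfloor m\rfloor\pm t]\ge cm^{-1/2}e^{-Ct^2/m}.$$

On the other hand, $\mathbb EW\le2|A|\,\mathbb P[|Y|>r]$, because each $Y_x$ has the law of $Y$. The claim follows. ∎

### 5.2 The Algorithm

**Lemma 5.1.** *The forward move for $u$ transports $u\,dx$ to $(u*\eta)\,dx$, and the backward move transports it back. Each move depends only on the values of $u$ within distance $2\ell$ of the starting point. If $|u-w|\le\varepsilon w$ there, for a constant $w>0$, then the move has length at most $2\varepsilon\ell$.*

*Proof.* We have $\bar F(x-\ell)\le F(x)\le\bar F(x+\ell)$, and the same with $F$ and $\bar F$ exchanged. So the moves exist, and $F$ and $\bar F$ have the same range. These two functions push $u\,dx$ and $(u*\eta)\,dx$, respectively, to Lebesgue measure on that range. Only countably many values have more than one preimage. This proves the first claim. The second is immediate from the definition.

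For the third we may assume $\varepsilon\le\frac12$. At the starting point $x$, symmetry of $\eta$ gives $|\bar F(x)-F(x)|\le\varepsilon w\ell/2$. Both functions have slope at least $w/2$ on $[x-\ell,x+\ell]$, and the bound follows. ∎

*Proof of Theorem 4.6.* Start the algorithm from the measure $\varphi$. By Lemma 5.1, (4.1) and induction, the mass that stops at stage $k$ has density $m_k$, and the mass that continues has density $u_k$.

Let $\mathsf B_k$ denote push-forward under the backward move of stage $k$. Then $\mathsf B_k(v_k+m_k)=v_{k-1}$, so

$$\psi_0=v_0=\sum_{k=1}^n\mathsf B_1\cdots\mathsf B_km_k+\mathsf B_1\cdots\mathsf B_nv_n.$$

Step 4 transports $\psi_0\,dx$ to $\psi$. Hence the total output is a measure dominated by $\psi$.

Now apply this to $\Phi$ and $\Psi$, with common intensity $\lambda$. The mass still running after stage $k$ has intensity

$$\mathbb Eu_k(0)\le\lambda w_k+\mathbb E|\varphi_k(0)-\psi_k(0)|.\tag{5.3}$$

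The measures $\eta_1*\cdots*\eta_k$ are asymptotically translation-invariant in total variation. By the mean ergodic theorem, both $\varphi_k(0)$ and $\psi_k(0)$ tend to $\lambda$ in $L^1$. So (5.3) tends to zero, and almost all mass stops. The output therefore has intensity $\lambda$. Being dominated by $\Psi$, it equals $\Psi$ a.s. ∎

*Proof of Theorem 4.7.* By (5.3) and mass transport, $\mathbb P[K>k]\le w_k+C2^{-kd/2}$. This gives the bound on $R$.

For a constant $A$, let $\delta_k$ be the supremum of $|\psi_k-1|$ over $B_{A2^k}$. We claim that

$$\mathbb P[\delta_k>t]\le2\exp(-c2^{kd}t^2),\qquad0\le t\le1.\tag{5.4}$$

The kernel $g_k$ is a product of one-dimensional kernels. Each is bounded by $C2^{-k}$, is $C4^{-k}$-Lipschitz, and has support of length at most $C2^k$. On a cube $Q$ of side $\ell=2A2^k$, the fundamental theorem of calculus in each coordinate gives

$$\sup_Q|\psi_k-1|\le\sum_{I\subseteq\{1,\dots,d\}}\frac1{|Q|}\int_Q\ell^{|I|}\,|\partial_I(\psi_k-1)|,$$

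where $\partial_I$ differentiates once in each coordinate of $I$. Each integrand is the absolute value of a compensated Poisson integral. The function being integrated is bounded by $C2^{-kd}$ and has support of volume at most $C2^{kd}$. The Poisson exponential formula and Jensen's inequality give $\mathbb Ee^{\tau\delta_k}\le2\exp(C\tau^22^{-kd})$ for $0\le\tau\le2^{kd}$. This proves (5.4).

Fix $\varepsilon>0$ and $n$. For $k\ge n$, put $t_k=w_k2^{-(1+\varepsilon)(k-n)}$. Suppose that $\delta_k\le t_k$ for all $n\le k<K$. On $B_{A2^k}$, both $u_k$ and $v_k$ are within $2\delta_k$ of $w_k$. By Lemma 5.1, a move of stage $k+1$ that starts in $B_{(A-4)2^n}$ has length at most $8\cdot2^{n-\varepsilon(k-n)}$. Steps 1 and 4 and the moves of stages at most $n$ have total length at most $C2^n$.

For $A=A(\varepsilon)$ large, induction along the path shows that it never leaves $B_{(A-4)2^n}$. Thus, for every $n'\le\infty$,

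$$\mathbb P[|Y|>A2^n]\le\mathbb P[K>n']+\sum_{n\le k<n'}2\exp(-c2^{kd}t_k^2).\tag{5.5}$$

Here $2^{kd}t_k^2=2^{2n(1+\varepsilon)-2k(a+\varepsilon)}$.

If $a<0$, take $\varepsilon<|a|$ and $n'=\infty$. The right side of (5.5) is then at most $C\exp(-c2^{n(d-2\alpha)})$.

If $a>0$, take $n'=\lfloor n/(a+\varepsilon)\rfloor$. The right side is then at most $C2^{-n\alpha/(a+\varepsilon)}+Cn\exp(-c2^{2\varepsilon n})$, and $\varepsilon$ is arbitrary. ∎

*Proof of Proposition 4.8.* For a Voronoi cell $D$ of $\Pi$, an integer $n\ge1$ and a point $\xi\in\Pi$, put

$$m(D,n,\xi)=\int_D\mathbb P_U[R_x=n,\ x+Y_x=\xi]\,dx.$$

These numbers sum to $|D|$, and for each $n$ only finitely many are nonzero. Order them by $n$, and then lexicographically by $\xi$. Cut $D$ into consecutive shells around its nucleus with these volumes. Allocate the shell indexed by $(n,\xi)$ to $\xi$, and give it the label $n$.

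This allocation is flow-adapted, and it is balancing by (2.1). Let $Y'$ be the destination of the origin, $\nu$ its label, and $\varrho$ the diameter of its Voronoi cell. Averaging over cells shows that $\nu$ has the law of $R$. Also $\mathbb P[\varrho>r]\le Ce^{-cr^d}$, since a large cell requires a large empty ball.

In a cell $D$ of diameter at most $r$, a site that moves farther than $2r$ is allocated to a point at distance more than $r$ from $D$. The volume of such sites is at most $\int_D\mathbb P_U[|Y_x|>r]\,dx$. Hence $\mathbb P[|Y'|>2r,\ \varrho\le r]\le\mathbb P[|Y|>r]$.

Finally, the event $\{\varrho\le r,\ \nu\le r\}$ and the value of $Y'$ on it are determined by $\Pi|_{B_{4r}}$. So $R'=4\max\{\lceil\varrho\rceil,\nu\}$ is a search radius. ∎

### 5.3 The Matching

This subsection proves Theorem 4.9. We set aside some close red–blue pairs, called links, and pair the other points hierarchically. Each resulting pair is joined by a path through sparse corridors. The pair is then replaced by a chain of short edges, using links near that path.

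Fix a small $\varepsilon>0$ and an integer $M$ with $M^\varepsilon\ge5$. All ties and unspecified orders are resolved lexicographically, which is flow-adapted.

**Step 1: links and nets.** Regard $\Pi\cup\Pi'$ as one Poisson process with independent fair colours. Call $\{x,y\}$ a *close pair* if $|x-y|<1$. A close pair with midpoint $z$ is a *marker* if no third point lies in $B_2(z)$ and no other close pair has its midpoint in $B_5(z)$.

The *skeleton* consists of the midpoints of the markers and the positions of all other points. Moving the two points of a marker symmetrically about $z$, keeping them at distance less than one, does not change the skeleton. The map $(x,y)\mapsto(z,x-y)$ has constant Jacobian. So the multivariate Mecke formula shows that, given the skeleton, the variables $|x-y|^d$ of the markers are independent and uniform on $[0,1]$. The colours are independent of them.

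From now on, both points of a marker are regarded as located at its midpoint. This changes distances by at most one. A marker with two different colours is a *link*. Points not in links are *free*.

Use the uniform variable of each marker to generate the following independent objects:

- a *class* $i\ge0$, with probability $(1-M^{-\alpha})M^{-\alpha i}$;
- for each $k\ge0$, a Poisson process of intensity $M^{-kd}$ on $\mathbb R^d\times(0,\infty)$, translated to the midpoint and restricted to its Voronoi cell among the markers.

For each $k$, the union of these pieces is a space-time Poisson process, which we call the $k$-th *rain*. The rains are independent of the skeleton, the colours and the classes.

A drop of the $k$-th rain is a *candidate* if it is the first to fall in some closed ball of radius $M^k$. Accept a candidate unless an earlier accepted candidate lies within distance $M^k$. This rule is well defined. Indeed, starting from a given drop at time $t$, the expected number of chains of $m$ further drops, with decreasing times and steps at most $M^k$, is at most $(Ct)^m/m!$. This is the usual argument for random sequential packing [16].

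Let $V_k$ be the set of accepted locations. It is $M^k$-separated, and every point of space is within $2M^k$ of it. Let $\pi_k$ be the nearest-point map onto $V_k$, and call its fibres *$k$-cells*. A $k$-cell contains an open ball of radius $M^k/2$ and lies in a ball of radius $2M^k$.

**Lemma 5.2.** *For large $r$, put $n=\lfloor(1-\varepsilon)\log_Mr\rfloor$. There are flow-adapted events $E_r(x)$, determined by the configuration in $B_r(x)$, on which that configuration determines $V_0,\dots,V_{n+1}$ inside $B_{r/4}(x)$. The intensity of red points $x$ at which $E_r(x)$ fails decays faster than any power of $r$.*

*Proof.* Put $t=r^{\varepsilon/2}$, and let $C_0$ be a large constant. Let $E_r(x)$ require that every point of $B_{r/2}(x)$ is within $r/4$ of a marker, so that the rains in $B_{r/2}(x)$ are determined. Let it also require, for each $k\le n+1$, that inside $B_{r/2}(x)$:

- every ball of radius $M^k$ receives a drop of the $k$-th rain by time $t$;
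- there is no chain of $\lceil C_0t\rceil$ such drops with decreasing times below $t$ and steps at most $M^k$.

On this event, the status of a drop in $B_{r/4}(x)$ depends only on drops within distance $(C_0t+3)M^k\le r/4$. By a union bound, $E_r(x)$ fails for some $x\in B_1$ with probability at most $Cr^{d+1}e^{-ct}$. The Cauchy–Schwarz inequality turns this into the bound on the intensity. ∎

**Step 2: a provisional pairing.** The *block* of $v\in V_k$ consists of the points $x$ with $\pi_k\cdots\pi_0(x)=v$. It lies in $B_{4M^k}(v)$. For $k\ge1$, it is the union of the blocks of the *children* of $v$, which are the at most $C$ points $v'\in V_{k-1}$ with $\pi_k(v')=v$. Let $Q_v$ be the number of red points minus the number of blue points in the block. Links contribute zero to $Q_v$.

At stage $k=0,1,\dots$, in the block of each $v\in V_k$, pair off as many unpaired free points of opposite colours as possible. Exactly $|Q_v|$ remain. Given the nets, $Q_v$ is a sum of independent signs, whose number is stochastically dominated by a Poisson variable of mean $CM^{kd}$. Hence

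$$\mathbb E[e^{\tau Q_v}\mid\text{nets}]\le\exp\big(CM^{kd}(\cosh\tau-1)\big).\tag{5.6}$$

In particular, the points that survive stage $k$ have intensity at most $CM^{-kd/2}$. So every free point is eventually paired.

We now specify which points are paired. The points entering a stage in one block form three *families*: the newly paired reds, the newly paired blues, and the survivors. Each family is numbered, with partners receiving the same number. The $j$-th member of a family of size $m$ gets the *parameter* $j/m$.

At stage zero these choices are lexicographic. At a later stage, sort each colour by the previous parameters. Suppose there are $m_1$ points of one colour and $m_2\le m_1$ of the other. Pair the $j$-th of the latter with the $\lceil jm_1/m_2\rceil$-th of the former. Number each family in sorted order.

The previous parameters of one colour form a union of at most $C$ sets of the form $\{1/l,2/l,\dots,1\}$. So the number of them that are at most $t$ is $m_1t+O(1)$ or $m_2t+O(1)$, respectively. Among the first $l$ points of the majority colour, exactly $\lfloor lm_2/m_1\rfloor$ are paired. Thus a family of size $m$ has $mt+O(1)$ members with previous parameter at most $t$, for every $t\in[0,1]$. Consequently,

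$$\text{the previous parameter of its $j$-th member is } j/m+O(1/m).\tag{5.7}$$

Let $\sigma:[0,1]\to[0,1]^{d-1}$ be the Hilbert curve. It preserves Lebesgue measure and is Hölder continuous with exponent $1/(d-1)$. A point that receives parameter $t$ in the block of $v\in V_k$ is given the *port*

$$z_k=v+M^k(\sigma(t),10)\in\mathbb R^{d-1}\times\mathbb R.$$

For $k\ge1$, its *leg of level $k$* is the segment $[z_{k-1},z_k]$. Partners have the same final port.

**Lemma 5.3.** *Let $s\le CM^k$. The number of legs of level $k$ that meet $B_s$ is at most*

$$C\big(1+Z_k\,s^{d-1}M^{k(1-d/2)}\big),$$

*where $Z_k$ satisfies $\mathbb P[Z_k>z\mid\text{nets}]\le C\exp(-c\min\{z^2,zM^{kd/2}\})$.*

*Proof.* Let $Z_kM^{kd/2}$ be the sum of $|Q_{v'}|$ over $v'\in V_{k-1}\cap B_{CM^k}$, with $C$ large. The sum has a bounded number of terms, so the tail bound follows from (5.6).

Only a bounded number of families can have a leg meeting $B_s$. Fix one, in the block of $v$. Its size $m$ is at most $Z_kM^{kd/2}$. Consider its members that come from a fixed child $v'$. By (5.7), the leg of member $j$ consists of the points

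$$(1-\tau)v'+\tau v+\big((1-\tau)M^{k-1}+\tau M^k\big)(\sigma(j/m),10)+\big(O(M^km^{-1/(d-1)}),0\big),\qquad0\le\tau\le1.$$

The last coordinate does not depend on $j$, and it increases in $\tau$ at rate at least $M^k$. So meeting $B_s$ determines $\tau$ up to an error $Cs/M^k$. The other coordinates then confine $\sigma(j/m)$ to a ball that does not depend on $j$, of radius

$$\rho=C\big(s/M^k+m^{-1/(d-1)}\big).$$

For each such $j$, the image of $[(j-1)/m,j/m]$ under $\sigma$ lies in the concentric ball of radius $C\rho$. Since $\sigma$ preserves measure, the number of such $j$ is at most $Cm\rho^{d-1}\le C(1+m(s/M^k)^{d-1})$. ∎

**Step 3: nested corridors.** Let $\mathsf T_j$ act on a polygonal path as follows. Cut each segment into the least number of equal parts of length at most $M^j$, and apply $\pi_j$ to all division points, including the endpoints. The new path has vertices in $V_j$ and steps at most $5M^j$. It lies within $2M^j$ of the old path.

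Put $\Gamma_0=V_0$. For $j\ge1$, let $\Gamma_j$ be the set of vertices of all the paths

$$\mathsf T_0\cdots\mathsf T_{j-1}[v,v'],\qquad v,v'\in V_j,\quad|v-v'|\le5M^j.$$

Then $\Gamma_0\supseteq\Gamma_1\supseteq\cdots$.

The pairs $(v,v')$ have intensity at most $CM^{-jd}$. For $i\le j$, each path $\mathsf T_i\cdots\mathsf T_{j-1}[v,v']$ has at most $(5M)^{j-i}$ steps, and $\Gamma_j$ lies within $CM^i$ of the vertices of these paths. Therefore

$$\mathbb P[\text{the $i$-cell of the origin meets }\Gamma_j]\le CM^{-(d-1-\varepsilon)(j-i)}.\tag{5.8}$$

Set

$$j(k)=\Big\lfloor\frac{d/2-1-\varepsilon}{d-1}\,k\Big\rfloor.$$

Replace each leg $[z_{k-1},z_k]$ by its *route*

$$\mathsf T_0\cdots\mathsf T_{j(k)}\big[\pi_{j(k)}(z_{k-1}),\,\pi_{j(k+1)}(z_k)\big].$$

The route has steps at most $5$, has its vertices in $\Gamma_{j(k)}$, and stays within $CM^{j(k)}$ of the leg. Since $j(k+1)-j(k)\in\{0,1\}$, it ends at $\pi_0\cdots\pi_{j(k+1)}(z_k)$. This is where the next route of the same point begins. The last routes of two partners end at the same vertex.

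For $0\le i<k$ we use the abbreviations

$$h=M^i,\qquad L=M^k,\qquad S=\max\{h,M^{j(k)}\}^{d-1}.$$

Note that $S\ge cL^{d/2-1-\varepsilon}$. Let $A_{i,k}$ be the event that the $i$-cell of the origin meets $\Gamma_{j(k)}$. Let $N_{i,k}$ be the number of routes of level $k$ that have a vertex in this cell. By (5.8) and Lemma 5.3,

$$\mathbb P[A_{i,k}]\le CL^\varepsilon h^{d-1}/S,\qquad N_{i,k}\le C\,\mathbf 1_{A_{i,k}}\big(1+Z_kSL^{1-d/2}\big).\tag{5.9}$$

**Step 4: the matching.** Call an $i$-cell *stocked* if it contains at least $c_1h^{d-\alpha}$ links of class $i$. For large $h$, the cell contains $ch^d$ well-separated unit balls. Given the nets, each of them independently holds such a link with probability at least $ch^{-\alpha}$. So for small $c_1$,

$$\mathbb P[\text{the $i$-cell of the origin is not stocked}\mid\text{nets}]\le C\exp(-ch^{d-\alpha}).\tag{5.10}$$

For $k>i$ define the *quota*

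$$\kappa_{i,k}=c_2\,k^{-1-\varepsilon}\min\{h^{d-\alpha},\ hSL^{-\alpha}\},$$

with $c_2$ so small that $\sum_k\kappa_{i,k}\le c_1h^{d-\alpha}$. In each stocked $i$-cell, go through the links of class $i$ in order. *Book* the first $\lfloor\kappa_{i,i+1}\rfloor$ for level $i+1$, the next $\lfloor\kappa_{i,i+2}\rfloor$ for level $i+2$, and so on.

An $i$-cell is *$k$-good* if it is stocked and at most $\kappa_{i,k}$ routes of level $k$ have a vertex in it. In that case, offer each of these routes a different link booked in the cell for level $k$.

A route of level $k$ *fails* if some vertex of it lies in no $k$-good $i$-cell with $i<k$. If the route does not fail, assign to each vertex the $k$-good cell of smallest index that contains it. Erase the loops from the resulting sequence of cells. The route *takes* the link offered to it in each remaining cell. Consecutive remaining cells are at distance at most $5$, and the first and last contain the endpoints of the route. No link is taken twice.

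Consider a provisional pair, with $x$ red and $y$ blue. Follow the routes of $x$, and then the routes of $y$ backwards. List the links taken along the way as $\mathsf l_1,\dots,\mathsf l_m$. Match

- $x$ to the blue point of $\mathsf l_1$;
- the red point of $\mathsf l_t$ to the blue point of $\mathsf l_{t+1}$, for $t<m$;
- the red point of $\mathsf l_m$ to $y$.

If $m=0$, match $x$ to $y$. Finally, match the two points of each untaken link to each other. This is a factor matching.

**Step 5: edge lengths.** Along each provisional pair, list in order the following *items*: the two endpoints, the links taken, and the failed routes. Give size $1$ to an endpoint, size $M^i$ to a link of class $i$, and size $M^k$ to a failed route of level $k$.

The union of two consecutive items has diameter at most $C$ times the larger size. A list contains at most two failed routes of each level. So the length of an edge is at most $C$ times the largest size among the items that it joins or skips. Each item is involved in at most two edges. If $\lambda_i$ denotes the intensity of items of size $M^{i+1}$, it follows that

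$$\mathbb P[|Y|>CM^n]\le2\sum_{i\ge n}\lambda_i.\tag{5.11}$$

An item of size $M^{i+1}$ on a route of level $k$ arises from a vertex whose $i$-cell is not $k$-good. One route and one such cell account for at most $C$ items, because an $i$-cell meets at most $C$ cells of index $i+1$. Cells of index $i$ have volume at least $ch^d$, so mass transport gives

$$\lambda_i\le Ch^{-d}\sum_{k>i}\mathbb E[N_{i,k};\ \text{the $i$-cell of the origin is not $k$-good}].$$

Let $\beta_{i,k}$ be the essential supremum of the probability, given the nets, that this cell is not $k$-good. Apply the Cauchy–Schwarz inequality conditionally on the nets, and use (5.9) and $1\le CL^\varepsilon SL^{1-d/2}$. This yields

$$\lambda_i\le Ch^{-1}\sum_{k>i}L^{1-d/2+2\varepsilon}\sqrt{\beta_{i,k}}.\tag{5.12}$$

Put $\zeta_{i,k}=\kappa_{i,k}L^{d/2-1}/S$. Considering the cases $i\le j(k)$ and $i>j(k)$ separately, we find

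$$\kappa_{i,k}\ge ck^{-1-\varepsilon}\min\{h^{d-\alpha},hL^{-a-\varepsilon}\},\qquad\zeta_{i,k}\ge ck^{-1-\varepsilon}\min\{h^{d-\alpha}L^\varepsilon,hL^{-a}\}.\tag{5.13}$$

By (5.9), there is a constant $C_1$ with the following property. If $\kappa_{i,k}\ge C_1$ and the cell is stocked but not $k$-good, then $Z_k\ge c\zeta_{i,k}$. Lemma 5.3 and (5.10) now give

$$\beta_{i,k}\le C\exp(-ch^{d-\alpha})+C\exp\big(-c\min\{\zeta_{i,k}^2,L^d\}\big)\qquad\text{whenever }\kappa_{i,k}\ge C_1.\tag{5.14}$$

We may assume that $h$ is large.

*Case $a<0$.* Take $\varepsilon<|a|/2$. By (5.13), $\zeta_{i,k}\ge ch^{1-a-\varepsilon}$ for all $k>i$. Since $2(1-a)=d-2\alpha$, the terms of (5.12) with $\kappa_{i,k}\ge C_1$ sum to at most $C\exp(-ch^{d-2\alpha-2\varepsilon})$.

Again by (5.13), the other terms have $k^{1+\varepsilon}\ge ch^{d-\alpha}$. Using only $\beta_{i,k}\le1$, they sum to at most $C\exp(-ch^{(d-\alpha)/(1+\varepsilon)})$. So for small $\varepsilon$,

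$$\lambda_i\le C\exp(-ch^{d-2\alpha-2\varepsilon}).$$

*Case $a>0$.* If $L\le h^{1/(a+2\varepsilon)}$, then (5.13) shows that both $\kappa_{i,k}$ and $\zeta_{i,k}$ are at least $ck^{-1-\varepsilon}L^\varepsilon\ge ch^{\varepsilon/2}$. Hence $\beta_{i,k}\le C\exp(-ch^\varepsilon)$. For larger $L$ we use $\beta_{i,k}\le1$. This gives

$$\lambda_i\le Ch^{-1-(d/2-1-2\varepsilon)/(a+2\varepsilon)}=Ch^{-\alpha/(a+2\varepsilon)}.$$

In both cases, (5.11) gives the claimed tail of $|Y|$ when $\varepsilon$ is small enough.

**Step 6: the search radius.** Let $r$ and $n$ be as in Lemma 5.2, and let $x$ be a red point for which $E_r(x)$ holds. The pairings, routes, offers and taken links of levels at most $n+1$ depend only on the points, classes and nets $V_0,\dots,V_{n+1}$ within distance $CM^n$. The same is true of $\Gamma_0,\dots,\Gamma_n$, and of the bookings of links of class at most $n$. Since $M^n=o(r)$, all these objects near $x$ are determined by the configuration in $B_r(x)$.

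Call $x$ *undecided* in each of the following cases.

- **(a)** It belongs to a link of class greater than $n$.
- **(b)** It belongs to a link of class $i\le n$ that is booked for a level $k>n$, and whose $i$-cell meets $\Gamma_{\min\{j(k),n\}}$.
- **(c)** It is free or belongs to a link taken at a level at most $n$, and its edge skips a failed route of level $n+1$.

Each case can be recognized from $B_r(x)$. If none occurs, the partner of $x$ is determined as well. To see this, suppose first that $x$ is free or belongs to a link taken at a level at most $n$. Then we follow its list to the next link or endpoint, and never go beyond level $n+1$. Otherwise $x$ belongs to a link that is never taken. This uses the nesting of the corridors: a cell that misses $\Gamma_{\min\{j(k),n\}}$ also misses $\Gamma_{j(k)}$, so no route of level $k$ visits it.

It remains to bound the intensity of undecided points. Case (a) has intensity at most $CM^{-\alpha n}$. In case (c), each failed route is skipped by exactly one edge. The intensity is therefore at most that of all routes of level $n+1$, which is at most $CM^{-nd/2}$.

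In case (b), by (5.9), the levels with $j(k)\le n$ contribute at most

$$C\sum_{k>n}\sum_{i\le n}h^{-d}\kappa_{i,k}\,\mathbb P[A_{i,k}]\le C\sum_{k>n}\sum_{i\le n}L^{\varepsilon-\alpha}\le CnM^{-(\alpha-\varepsilon)n}.$$

For the levels with $j(k)>n$, the cell must meet $\Gamma_n$. Links and their classes are independent of the nets. So by (5.8) these levels contribute at most

$$C\sum_{i\le n}M^{-\alpha i}M^{-(d-1-\varepsilon)(n-i)}\le CM^{-\alpha n},$$

where we used $\alpha<d-1-\varepsilon$.

Let $R$ be the least integer $r$, above a fixed large constant, for which $E_r(0)$ holds and the red point at the origin is not undecided. It is a search radius, and

$$\mathbb P[R>r]\le Cr^{-(1-\varepsilon)(\alpha-2\varepsilon)}.$$

Taking $\varepsilon$ small completes the proof of Theorem 4.9. ∎

### 5.4 The Main Theorem

*Proof of Theorem 4.2.* Every member of the three classes gives a finitary extra head scheme for $\Pi$, so Theorem 4.3 applies to it.

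Suppose that $\mathbb E|Y|^p$ and $\mathbb ER^q$ are finite. If $q\ge d/2$, then $\mathbb E|Y|^{d/2}\le\mathbb ER^{d/2}<\infty$. This contradicts Theorem 4.3(i) with $p=d/2$. So $q<d/2$. If moreover $\frac1p+\frac{d-2}{2q}\le1$, then $p>d/2$ and $q\ge(d/2-1)p/(p-1)$, which again contradicts Theorem 4.3(i). This proves necessity in (i).

In (ii), the case $2q>d-2$ is excluded by (i) with $p$ large. If $2q\ge d-b$ and $\mathbb ER^q<\infty$, then $r^d\,\mathbb P[R>r]^2=o(r^b)$. Theorem 4.3(ii) gives $\mathbb P[|Y|>r]\ge\exp(-o(r^b))$, so $\mathbb E\exp(|Y|^b)=\infty$.

For existence, Proposition 4.8 shows that it suffices to construct matchings. In (ii), choose $\alpha>q$ with $2\alpha<d-\max\{2,b\}$, and apply Theorem 4.9 with $\delta$ small. This also covers (i) when $q<d/2-1$.

In the remaining cases of (i), choose $\alpha\in(q,d/2)$ with $\frac1p+\frac{d-2}{2\alpha}>1$. Then $a>0$ and $p<\alpha/a$, so Theorem 4.9 applies again. ∎

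For the two classes of extra head schemes, existence also follows from Theorem 4.7 and Proposition 4.8 alone.

## 6 Examples

**Example 6.1 (Finite mean search radius).** Take $q=1$ in Theorem 4.2. In dimension three, a finitary factor matching with $\mathbb ER<\infty$ can have $\mathbb E|Y|^p<\infty$ exactly when $p<2$. In dimension four, any prescribed moment of $|Y|$ can be finite. In dimension $d\ge5$, one can have $\mathbb E\exp(|Y|^b)<\infty$ exactly when $b<d-2$.

**Example 6.2 (Nearly optimal tails).** Let $d\ge3$, and let $\omega(r)\downarrow0$ arbitrarily slowly. Run Algorithm 4.5 for Lebesgue measure and $\Pi$, with reserve fractions satisfying $w_{k+1}\ge2^{-1/4}w_k$. The proof of (5.5) applies to any sequence of reserve fractions. With $\varepsilon=1/8$ and $n'=\infty$, it gives

$$\mathbb P[|Y|>A2^n]\le C\exp(-c\,2^{nd}w_n^2).$$

Let $w_n$ tend to zero slowly enough, and apply Proposition 4.8. The result is a non-randomized finitary scheme with $\mathbb P[|Y|>r]\le C\exp(-\omega(r)r^d)$. So the term $o(r^d)$ in Corollary 4.4 cannot be improved for extra head schemes.
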